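\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\pf{\noindent{\textit{Proof :} }}
\def\qed{\hfill{Q.E.D.}\smallskip}

\newcommand{\conn}{\nabla}
\newcommand{\pconn}{\nabla^{\partial M}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\let\phi=\varphi

\begin{document}

\title[Dirac Eigenvalues on Manifolds with Boundary]{A Short Proof of the
Hijazi--Montiel--Zhang\\ Estimate for the Dirac Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bound of Hijazi, Montiel and Zhang for the
Dirac eigenvalues of a compact spin manifold with boundary. A single divergence
inequality for the length of an eigenspinor yields the bound, its limiting case
under the local boundary conditions, and its strictness under the APS condition.
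\end{abstract}


\maketitle

\section{Introduction}

On a closed spin manifold, the scalar curvature bounds the squares of the Dirac
eigenvalues from below, and equality forces the eigenspinor to be a real Killing
spinor \cite{Fr}. The main theorem of Hijazi, Montiel and Zhang
\cite[Theorem 4]{HMZ} extends this to manifolds with boundary. There the scalar
curvature is replaced by an expression (\ref{Rau}) which involves two arbitrary
functions $a$ and $u$.

Their proof has two stages. A modified connection first gives the inequality.
In the limiting case the eigenspinor is parallel for this connection, and a
computation with the Ricci identity (\cite[Lemma 3]{HMZ}, after
\cite[Lemma 2.3]{FK}) is used to show that $a\,du=0$. For $a=0$ the second stage
is unnecessary, and one has the short twistor argument of \cite{HMR}. For general
$a$ and $u$, the treatment in \cite{Ch} still depends on that lemma. The related
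estimates of \cite{Ra,JL} rely on curvature computations of the same kind.

In this paper we remove the second stage. If $\phi$ is an eigenspinor and
$\rho=|\phi|^2$, we apply the divergence theorem to the vector field
$$e^{-t\rho}\Big(\frac12\conn\rho+\rho\,a\conn u\Big).$$
For $t=0$ this is the first stage in other notation. For small $t>0$, the weight
leaves over a nonnegative term which measures the failure of the Killing equation
and which does not depend on $a$ and $u$. The limiting case can then be read off,
with no modified connection and no Ricci identity. This also covers two situations
that the original argument leaves aside. The supremum over $a$ and $u$ need not
be attained, and the eigenvalue may be zero, in which case \cite[Lemma 3]{HMZ}
fails (see Remark \ref{zero}).

The formulas of Lemma \ref{basic} are known. In particular, (\ref{kato}) is the
refined Kato inequality. Its use for Dirac eigenvalues appears in \cite{CGH},
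where it is credited to B\"ar and Moroianu, and a closely related pointwise
inequality is due to Kim and Friedrich \cite[Lemma 5.1]{KF}. Multiplying a
differential inequality by a function of the unknown is a standard device in
elliptic theory. Our contribution is only to use it, with the weight $e^{-t\rho}$,
to obtain the estimate and its limiting case together.

The proof of the main theorem occupies Section \ref{bc} and the beginning of
Section \ref{lb}, up to Theorem \ref{main}. The rest of the paper is not needed
for it. There we show that the same vector field gives the other theorems of
\cite{HMZ}: the energy-momentum estimate in Section \ref{lb}, and the conformal
estimates in Section \ref{clb}, where one limiting case needs a correction.

\section{The Boundary Conditions}\label{bc}

Throughout, $M$ is a compact connected Riemannian spin manifold of dimension
$n\ge2$ with nonempty boundary, and
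$$c=\frac{n-1}{n}.$$
We write $R$ for the scalar curvature, $\Delta=-\dv\conn$ for the positive
Laplacian, $D$ for the Dirac operator and $\{e_i\}$ for a local orthonormal frame.
Repeated indices are summed. Clifford multiplication by a vector $X$ is
skew-Hermitian with square $-|X|^2$, so that $\Re(X\cdot\phi,\phi)=0$. The
Schr\"odinger--Lichnerowicz formula reads $D^2=\conn^*\conn+R/4$ (see \cite{LM}).

Along $\p M$, let $e_0$ be the outward unit normal and $\{e_\alpha\}$ an
orthonormal tangent frame. Put
$h_{\alpha\beta}=\langle\conn_\alpha e_0,e_\beta\rangle$, and let
$H=h_{\alpha\alpha}$ be the mean curvature. The spinorial Gauss formula is
$\conn_\alpha=\pconn_\alpha+\frac12h_{\alpha\beta}\,e_0\cdot e_\beta\cdot{}$.
The boundary Dirac operator $B=e_0\cdot e_\alpha\cdot\pconn_\alpha$ is elliptic
and self-adjoint, and it anticommutes with $e_0$. Contracting the Gauss formula
with $e_0\cdot e_\alpha$ gives
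\begin{equation}\label{gauss}
B\phi=\conn_{e_0}\phi+e_0\cdot D\phi+\frac H2\,\phi .
\end{equation}
The boundary conditions of \cite{HMZ} are the following.

\begin{itemize}
\item {\bf The local conditions} $\Gamma^{loc}_\pm$. One is given a unitary
involution $\Gamma$ of the spinor bundle along $\p M$ which is $\pconn$-parallel,
commutes with the $e_\alpha$ and anticommutes with $e_0$. One requires
$\Gamma\phi=\pm\phi$ on $\p M$.
\item {\bf The APS condition} $\Gamma^{APS}_-$. One requires that the expansion
of $\phi|_{\p M}$ in eigenspinors of $B$ involve only negative eigenvalues.
\end{itemize}
All functions and spinor fields are smooth up to the boundary. For eigenspinors
this is no restriction, by standard elliptic regularity \cite[Section 7]{BB}.

From now on, $\phi\not\equiv0$ satisfies $D\phi=\lambda\phi$ and one of these
conditions. Since $e_0$ anticommutes with $\Gamma$ and with $B$, we have
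$\int_{\p M}(e_0\cdot\phi,\phi)=0$, so $\lambda$ is real by Green's formula. Set
$$\rho=|\phi|^2,\qquad P_i=\conn_i\phi+\frac\lambda n\,e_i\cdot\phi,\qquad
\sigma=\Re(B\phi,\phi),$$
and $|P|^2=\sum|P_i|^2$. If $P=0$, then $\phi$ is a real Killing spinor (a
parallel one when $\lambda=0$).

\begin{lemma}\label{basic}
We have
\begin{align}
-\tfrac12\Delta\rho&=|P|^2+\big(\tfrac14R-c\lambda^2\big)\rho
 &&\text{on }M,\label{boch}\\
|d\rho|^2&\le4c\rho\,|P|^2&&\text{on }M,\label{kato}\\
d\rho(e_0)+H\rho&=2\sigma&&\text{on }\p M.\label{robin}
\end{align}
Under the local conditions, $\sigma=0$. Under the APS condition,
$\int_{\p M}\sigma\le0$, with equality only if $\phi$ vanishes on $\p M$.
\end{lemma}

\pf The Schr\"odinger--Lichnerowicz formula gives
$-\frac12\Delta\rho=|\conn\phi|^2+(\frac14R-\lambda^2)\rho$. Since
$|P|^2=|\conn\phi|^2-\frac1n\lambda^2\rho$, this is (\ref{boch}). Next, note that
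\begin{equation}\label{two}
e_i\cdot P_i=0,\qquad d\rho(e_i)=2\Re(P_i,\phi).
\end{equation}
The first relation gives $|P_1|^2\le(n-1)\sum_{i>1}|P_i|^2$, that is,
$|P_1|^2\le c|P|^2$. Choosing $e_1$ along $\conn\rho$ and using the second, we get
(\ref{kato}). For (\ref{robin}), take the real inner product of (\ref{gauss})
with $\phi$.

Under a local condition, $\phi$ and $B\phi$ lie in opposite eigenspaces of
$\Gamma$, because $\Gamma$ anticommutes with $B$. Hence $\sigma=0$. The last
assertion follows by expanding $\phi|_{\p M}$ in eigenspinors of $B$.\qed

\section{The Eigenvalue Estimate and its Limiting Case}\label{lb}

For real functions $a$ and $u$ on $M$, put $X=a\conn u$ and
\begin{equation}\label{Rau}
\begin{split}
R_{a,u}&=R-4a\Delta u+4\langle\conn a,\conn u\rangle-4c\,a^2|du|^2\\
&=R+4\dv X-4c|X|^2.
\end{split}
\end{equation}
Call the pair $(a,u)$ \emph{admissible} if $H\ge2a\,du(e_0)$ on $\p M$, and let
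$$\mu=\sup_{(a,u)\ \mathrm{admissible}}\ \inf_MR_{a,u}.$$
Fix an admissible pair and consider the vector field
$Z=\frac12\conn\rho+\rho X$. By (\ref{boch}) and (\ref{robin}),
\begin{align}
\dv Z&=|P|^2+d\rho(X)+c\rho|X|^2+\big(\tfrac14R_{a,u}-c\lambda^2\big)\rho,
\label{div}\\
\langle Z,e_0\rangle&=\sigma-\big(\tfrac12H-\langle X,e_0\rangle\big)\rho
\ \le\ \sigma.\label{flux}
\end{align}
For a constant $t\ge0$, we have
$$e^{t\rho}\dv(e^{-t\rho}Z)=\dv Z-t\rho\,d\rho(X)-\tfrac t2|d\rho|^2.$$
By (\ref{kato}) and the inequality $2xy\le x^2+y^2$,
$$(1-t\rho)\,d\rho(X)+c\rho|X|^2\ge-(1-t\rho)^2|P|^2,\qquad
\tfrac t2|d\rho|^2\le2ct\rho\,|P|^2 .$$
Since $1-(1-t\rho)^2-2ct\rho=t\rho\,(\frac2n-t\rho)$, it follows that
$$e^{t\rho}\dv(e^{-t\rho}Z)\ge t\rho\big(\tfrac2n-t\rho\big)|P|^2
+\big(\tfrac14\inf_MR_{a,u}-c\lambda^2\big)\rho .$$
Multiply by $e^{-t\rho}$, integrate and use (\ref{flux}). The pair $(a,u)$ now
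appears only through the number $\inf_MR_{a,u}$, so we may take the supremum:
\begin{equation}\label{key}
\int_Me^{-t\rho}\,t\rho\Big(\frac2n-t\rho\Big)|P|^2
+\Big(\frac\mu4-c\lambda^2\Big)\int_Me^{-t\rho}\rho
\ \le\int_{\p M}e^{-t\rho}\sigma .
\end{equation}
This inequality contains the whole of \cite[Theorem 4]{HMZ}, together with the
strictness under the APS condition, for which \cite{HMZ} refers to \cite{HMZ2}.

\begin{thm}\label{main}
Let $M$ be a compact connected Riemannian spin manifold of dimension $n\ge2$ with
nonempty boundary. Every eigenvalue $\lambda$ of $D$ under $\Gamma^{loc}_\pm$ or
$\Gamma^{APS}_-$ satisfies
\begin{equation}\label{est1}
\lambda^2\ge\frac{n}{4(n-1)}\,\sup_{a,u}\,\inf_MR_{a,u},
\end{equation}
where the supremum is over all pairs with $H\ge2a\,du(e_0)$ on $\p M$. If equality
holds under a local condition, then every eigenspinor for $\lambda$ is a real
Killing spinor and $\p M$ is minimal. Under the APS condition the inequality is
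strict.
\end{thm}

\pf Taking $t=0$ in (\ref{key}) gives
$$\Big(\frac\mu4-c\lambda^2\Big)\int_M\rho\le\int_{\p M}\sigma\le0,$$
which is (\ref{est1}). Suppose that $\mu/4=c\lambda^2$. Then
$\int_{\p M}\sigma=0$, so by Lemma \ref{basic} we have $\sigma=0$ under either
boundary condition. Now take $t>0$ so small that $t\rho<2/n$ on $M$. Then
(\ref{key}) gives $\rho|P|^2=0$. By (\ref{kato}), $\rho$ is a positive constant.
Hence $P=0$, and $H=0$ by (\ref{robin}). Under the APS condition $\phi$ would also
vanish on $\p M$, which is impossible since $\rho>0$.\qed

\begin{rmk}
The proof never uses the special form of $X$. Theorem \ref{main} therefore holds
with the supremum of $\inf_M(R+4\dv X-4c|X|^2)$ over all vector fields $X$ such
that $H\ge2\langle X,e_0\rangle$. When $H\ge0$, the choice $X=0$ gives Friedrich's
bound.
\end{rmk}

We turn to the energy-momentum tensor of \cite{Hi2}. On $M_\phi=\{\rho>0\}$, put
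$$Q_{ij}=\frac1{2\rho}\,\Re(e_i\cdot\conn_j\phi+e_j\cdot\conn_i\phi,\phi),\qquad
T_i=\conn_i\phi+Q_{ij}\,e_j\cdot\phi .$$
Since $Q$ is symmetric with trace $\lambda$, the $T_i$ satisfy both relations
(\ref{two}). Hence (\ref{kato}) holds with $T$ in place of $P$. Moreover
$|T|^2=|\conn\phi|^2-|Q|^2\rho$. Thus, on $M_\phi$,
\begin{equation}\label{T}
|d\rho|^2\le4c\rho\,|T|^2,\qquad
|P|^2-c\lambda^2\rho=|T|^2+(|Q|^2-\lambda^2)\rho .
\end{equation}
This leads to \cite[Theorem 5]{HMZ}. The limiting cases of that theorem and of the
two in the next section refer in \cite{HMZ} to a particular pair $(a,u)$, so we
state all three for a fixed pair.

\begin{thm}\label{em}
Under $\Gamma^{loc}_\pm$ or $\Gamma^{APS}_-$, every admissible pair satisfies
$$\lambda^2\ge\inf_{M_\phi}\Big(\frac{R_{a,u}}4+|Q|^2\Big).$$
If equality holds, then $H=2a\,du(e_0)$ on $\p M$.
\end{thm}

\pf Let $m$ be the infimum. By (\ref{div}) and (\ref{T}), on $M_\phi$ we have
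$$\dv Z\ge\big(|T|-\sqrt{c\rho}\,|X|\big)^2+(m-\lambda^2)\rho .$$
At a zero of $\phi$ we have $d\rho=0$ and $\dv Z=|P|^2\ge0$. So
$\dv Z\ge(m-\lambda^2)\rho$ on all of $M$, and integration with (\ref{flux})
gives $m\le\lambda^2$.

If $m=\lambda^2$, then $\dv Z=0$ on $M$ and $(H-2\langle X,e_0\rangle)\rho=0$ on
$\p M$. The first equation gives $|T|=\sqrt{c\rho}\,|X|$ on $M_\phi$, whence
$|d\rho|\le2c|X|\rho$ on $M$. By Gronwall's lemma $\rho$ has no zeros, and the
second equation gives the claim.\qed

\section{The Conformal Estimates}\label{clb}

In this section the boundary condition is local, so $\sigma=0$. We obtain
\cite[Theorems 7 and 8]{HMZ}, which extend the estimates of \cite{Hi1,Hi2}, by
using the weight $e^{-u}$ and keeping the metric fixed. Assume that
\begin{equation}\label{adm}
H\ge(2a-n+1)\,du(e_0)\quad\text{on }\p M,
\end{equation}
and now put
$$X=\Big(a-\frac{n-1}2\Big)\conn u,\qquad Y=X-\frac12\conn u,\qquad
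Z=\frac12\conn\rho+\rho X.$$
Then (\ref{flux}) holds for this $X$, and the function $\widehat R_{a,u}$ of
\cite{HMZ} is
\begin{align*}
\widehat R_{a,u}&=R+4\Big(\frac{n-1}2-a\Big)\Delta u
+4\langle\conn a,\conn u\rangle\\
&\qquad-\big((n-1)(n-2)+4(2-n)a+4ca^2\big)|du|^2\\
&=R+4\dv X-4\,du(X)-4c|Y|^2 .
\end{align*}
By (\ref{boch}), the analogue of (\ref{div}) is
\begin{equation}\label{cdiv}
e^u\dv(e^{-u}Z)=|P|^2+d\rho(Y)+c\rho|Y|^2
+\big(\tfrac14\widehat R_{a,u}-c\lambda^2\big)\rho .
\end{equation}
Writing $Y=Y_ie_i$ and expanding with (\ref{two}), we also have
\begin{equation}\label{square}
|P|^2+d\rho(Y)+c\rho|Y|^2=\sum_i\Big|P_i+Y_i\phi
+\frac1n\,e_i\cdot Y\cdot\phi\Big|^2 .
\end{equation}

\begin{thm}\label{conf}
Under $\Gamma^{loc}_\pm$, every pair satisfying (\ref{adm}) gives
$$\lambda^2\ge\frac n{4(n-1)}\inf_M\widehat R_{a,u}.$$
If equality holds and $\lambda\ne0$, then $\phi$ is a real Killing spinor and
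$\p M$ is minimal.
\end{thm}

\pf Multiply (\ref{cdiv}) by $e^{-u}$ and integrate, using (\ref{square}) and
(\ref{flux}). This gives the inequality, and in the case of equality
\begin{equation}\label{lim}
P_i=-Y_i\phi-\frac1n\,e_i\cdot Y\cdot\phi .
\end{equation}
For this stronger estimate we do differentiate once more; what follows is a
contracted form of the argument of \cite[Lemma 2.3]{FK}. By (\ref{two}),
$\conn\rho=-2c\rho Y$. So $\rho$ has no zeros and $Y$ is a gradient. Therefore
$$D(Y\cdot\phi)=-(\dv Y)\phi-2\conn_Y\phi-\lambda Y\cdot\phi .$$
Let $\equiv$ denote equality modulo real multiples of $\phi$, and use a frame
which is parallel at the given point. The Schr\"odinger--Lichnerowicz formula
gives $\conn_iP_i\equiv0$, while (\ref{lim}) gives
$\conn_Y\phi\equiv-\frac\lambda nY\cdot\phi$. Differentiating (\ref{lim}), we find
$$0\equiv\conn_Y\phi+\frac1nD(Y\cdot\phi)\equiv-\frac{2c\lambda}n\,Y\cdot\phi .$$
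Since $\Re(Y\cdot\phi,\phi)=0$ and $\lambda\ne0$, we get $Y=0$. Thus $P=0$, $\rho$
is constant, and $H=0$ by (\ref{robin}).\qed

\begin{thm}
Under $\Gamma^{loc}_\pm$, every pair satisfying (\ref{adm}) gives
$$\lambda^2\ge\inf_{M_\phi}\Big(\frac{\widehat R_{a,u}}4+|Q|^2\Big).$$
If equality holds, then $H=(2a-n+1)\,du(e_0)$ on $\p M$.
\end{thm}

\pf Let $m$ be the infimum. By (\ref{cdiv}) and (\ref{T}),
$$e^u\dv(e^{-u}Z)\ge\big(|T|-\sqrt{c\rho}\,|Y|\big)^2+(m-\lambda^2)\rho$$
on $M_\phi$, and the left side is nonnegative at the zeros of $\phi$. Conclude as
in Theorem \ref{em}, with $e^{-u}Z$ in place of $Z$.\qed

\begin{rmk}\label{zero}
The hypothesis $\lambda\neq0$ in Theorem \ref{conf} is absent from
\cite[Theorem 7]{HMZ}, but it is necessary, as it is on closed manifolds
\cite{FK}. Let $g_0$ be the flat metric on $S^1\times[0,1]$, with the spin
structure that admits parallel spinors. Let $\Gamma=F\cdot\p_s$, where $F$ is the
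complex volume element and $s$ is the coordinate on $[0,1]$. Choose a parallel
spinor $\psi\ne0$ with $\Gamma\psi=\psi$, and a function $u\not\equiv0$ supported
in the interior. For the metric $e^{-2u}g_0$, the spinor $\phi=e^{u/2}\psi$ is
harmonic by conformal covariance, $H=du(e_0)=0$, and $\widehat R_{0,u}=0$. So
equality holds, although $|\phi|$ is not constant. This spinor satisfies
(\ref{lim}) with $Y=-\conn u$, so \cite[Lemma 3]{HMZ} also fails for $\lambda=0$.
Theorem \ref{main} has no such exception.
\end{rmk}

\end{document}
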